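\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Minimal surfaces in flat tori]
{Existence theorems for minimal surfaces in flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the existence problem for closed oriented minimal surfaces of genus
at least three in a prescribed homotopy class of maps to a flat torus.
For every dimension and every flat metric, such a class contains a minimal
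immersion if and only if the induced map on first homology has rank at least
three. We also determine which regular homotopy classes of full rank contain
minimal immersions, leaving aside holomorphic curves in four dimensional tori.
The only obstructions are the parity of the spin structure in dimension three
and genus three or four, and a bound on the normal Euler number in dimension
four. The results hold for arbitrary, possibly non-discrete, periods.
The surfaces are obtained by smoothing nodal rational curves, on which the
obstruction to conformality is a finite set of residues.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the question of which maps from a closed surface $\Sigma$
to a Riemannian manifold can be deformed into minimal immersions. For maps to
a closed manifold which are injective on the fundamental group, Schoen and Yau
\cite{SY} and Sacks and Uhlenbeck \cite{SU} found a branched minimal immersion
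by minimizing area. Flat tori are the simplest targets to which this method
does not apply. Every separating curve of $\Sigma$ becomes contractible in a
torus, so a minimizing sequence is free to fall apart. Indeed, in a three
dimensional flat torus every non-flat closed oriented minimal surface is
unstable.

Many minimal surfaces in flat tori are known nevertheless. Nagano and Smyth
\cite{NS} constructed examples with Weyl group symmetry. Meeks \cite{M} showed
that non-flat examples in dimension three have genus at least three, and that
every flat 3-torus contains infinitely many embedded ones of genus three.
Pirola \cite{P}, and Arezzo and Pirola \cite{AP} in higher dimensions,
obtained existence and density theorems by studying the differential of the
real period map. Traizet \cite{T} constructed embedded examples of large area
in every flat 3-torus by opening nodes. There are also restrictions for
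special conformal types, see \cite{M, Sh}. However, to the best of our
knowledge, these results do not decide whether an arbitrarily given homotopy
class contains a minimal surface. For example, an embedded surface which
carries the rational first homology of a 3-torus is null homologous (see
\cite{E}), so the embedded examples miss most homotopy classes.

A homotopy class of maps $\Sigma\to\R^n/\Lambda$ is the same as a homomorphism
$\rho\colon H_1(\Sigma,\Z)\to\Lambda$. By the Weierstrass representation, we
have to find a complex structure on $\Sigma$ and a nowhere vanishing
$\C^n$-valued holomorphic 1-form $\Phi$ with $\Phi\cdot\Phi=0$ whose real
periods are $\rho$. This is the analogue for minimal surfaces of the problem
solved by Haupt \cite{Hau} for a single abelian differential. Our solution has
three parts.
\begin{enumerate}
\item Solve the equation $\Phi\cdot\Phi=0$, transversally, on a rational curve
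with $g$ nodes.
\item Smooth the nodes. This realizes an open set of periods, and we arrange
that it contains a homomorphism whose components have vanishing cup products.
\item Move the given $\rho$ into this open set by a diffeomorphism of $\Sigma$
and a similarity of $\R^n$.
\end{enumerate}

The main difficulty is that the open set in (2) is small, while for a fixed
lattice the orbit of $\rho$ under the mapping class group is discrete. The
condition on cup products overcomes this. Up to similarities, every orbit
accumulates at every homomorphism satisfying it.

Several of the ideas come from earlier work. The use of the openness of the
real period map is due to \cite{P, AP}. Opening nodes is Traizet's method, and
the limits used here are close to the saddle towers glued by Chen and Traizet
\cite{CT}. The combination of an open set of periods with the dynamics of the
symplectic group is Kapovich's approach \cite{K} to Haupt's theorem, although
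we need only powers of one unipotent element. The equations in (1) are the
forward limit \cite{HY} of the scattering equations. Induction by adding a
small residue is a standard device for those equations, see
\cite{CHY1, CHY2}. We prove everything that we need about them.

The paper is organized as follows. In Section \ref{sec:pre} we recall the
topological invariants of immersions and derive the necessary conditions. In
Section \ref{sec:I} we express the obstruction to conformality on a nodal
curve by residues, and construct transversal solutions with all the possible
invariants. In Section \ref{sec:II} we smooth them and prove the following
results. The \emph{rank} of a map $f$ from $\Sigma$ to a torus is the rank of
the group $f_*H_1(\Sigma,\Z)$.

\begin{thm}\label{thm:homotopy}
Let $\Sigma$ be a closed connected oriented surface of genus $g\geq 3$ and let
$\mathbb T$ be any flat torus. A continuous map $\Sigma\to\mathbb T$ is
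homotopic to a minimal immersion if and only if its rank is at least three. In
this case the homotopy class contains minimal immersions of arbitrarily large
area.
\end{thm}

\begin{thm}\label{thm:regular}
Let $f$ be an immersion of rank $n$ from a closed connected oriented surface
of genus $g$ to a flat torus of dimension $n\geq 3$.
\begin{enumerate}[(i)]
\item If $n=3$, then $f$ is regularly homotopic to a minimal immersion if and
only if either $g\geq 5$, or $g\in\{3,4\}$ and the spin structure induced by
$f$ is even.
\item If $n=4$, then $f$ is regularly homotopic to a non-holomorphic minimal
immersion if and only if its normal Euler number $e$ satisfies
$|e|\leq 2g-6$.
\item If $n\geq 5$, then $f$ is regularly homotopic to a minimal immersion.
\end{enumerate}
\end{thm}

Here \emph{holomorphic} means holomorphic for some constant orthogonal complex
structure. Both theorems follow from Theorem \ref{thm:main}, in which the
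periods need not lie in a lattice.

In dimension four, holomorphic immersions are exactly the minimal immersions
with $|e|=2g-2$. Their existence is a question about curves on abelian
surfaces, and we do not settle it (see Example \ref{ex:two}). We also make no
claim about embeddedness or about non-orientable surfaces.

\section{Preliminaries}\label{sec:pre}

\subsection{Periods and regular homotopy}\label{subsec:top}
Let $\Sigma$ be a closed connected oriented surface of genus $g$. We write
$H=H_1(\Sigma,\Z)$ and $H_\R=H\otimes\R$, and denote the intersection form by
$\langle\,,\rangle$. A homomorphism $\rho\colon H\to\R^n$ is extended linearly
to $H_\R$, and its rank is $\dim\rho(H_\R)$.

\begin{defn}
A \emph{$\rho$-immersion} is a closed $\R^n$-valued 1-form $\alpha$ on
$\Sigma$ which has periods $\rho$ and is injective on every tangent plane. It
is \emph{minimal} if its local primitives are minimal immersions. Its
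\emph{area} is the area of $\Sigma$ in the induced metric.
\end{defn}

If $\rho(H)$ lies in a lattice $\Lambda$, then a $\rho$-immersion is the
differential of an immersion $\Sigma\to\R^n/\Lambda$ in the homotopy class
$\rho$. By Hirsch's theorem \cite{Hi}, for $n\geq 3$ two homotopic immersions
into $\R^n/\Lambda$ are regularly homotopic if and only if their differentials
are homotopic as fiberwise injective maps $T\Sigma\to\R^n$. The homotopy
classes of such maps are classified as follows.
\begin{itemize}
\item For $n=3$, by the induced spin structure on $\Sigma$.
\item For $n=4$, by the Euler number $e$ of the normal bundle, which is even.
\item For $n\geq 5$, there is only one class.
\end{itemize}
These invariants do not change when $\alpha$ is composed with an orientation
preserving similarity of $\R^n$.

Spin structures correspond to quadratic refinements of the intersection form
on $H/2H$, and they are called even or odd according to the Arf invariant
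\cite{J}. Every element of $Sp(H)$ is induced by an orientation preserving
diffeomorphism. These diffeomorphisms act transitively on the spin structures
of each parity. Those which act trivially on $H/2H$ fix every spin structure.

\begin{defn}\label{def:isotropic}
A homomorphism $\rho\colon H\to\R^n$ is \emph{isotropic} if
\[
\sum_{j=1}^g\rho(a_j)\wedge\rho(b_j)=0
\]
for a symplectic basis $a_j,b_j$ of $H$. Equivalently, if
$\rho=\sum_i\langle\,\cdot\,,y_i\rangle e_i$ for a basis $e_i$ of $\R^n$, then
$\langle y_i,y_l\rangle=0$ for all $i,l$.
\end{defn}

\subsection{The Weierstrass representation}\label{subsec:W}
We write $u\cdot v$ for the standard complex bilinear form on $\C^n$, and put
\[
\mathcal N=\{u\in\C^n\setminus\{0\}\mid u\cdot u=0\}.
\]
Minimal $\rho$-immersions are exactly the forms $\re\Phi$, where $\Phi$ is a
nowhere vanishing $\C^n$-valued holomorphic 1-form for a complex structure on
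$\Sigma$, satisfying $\Phi\cdot\Phi=0$ and $\re\int_h\Phi=\rho(h)$ for
$h\in H$.

More generally, let $C$ be a nodal curve with dualizing sheaf $\omega_C$, and
let $\Phi\in H^0(C,\omega_C)^n$ be nowhere vanishing with $\Phi\cdot\Phi=0$.
Then $[\Phi]$ is a morphism from $C$ to the quadric $\mathcal N/\C^*$. For
$\lambda,\mu\in\C^2$ we write $[\lambda,\mu]=\det(\lambda,\mu)$.

For $n=3$, the map
\[
\nu\colon\C^2\setminus\{0\}\to\mathcal N,\qquad
\nu(\lambda)=\bigl(\lambda_1^2-\lambda_2^2,\
 i(\lambda_1^2+\lambda_2^2),\ 2\lambda_1\lambda_2\bigr)
\]
is an unramified double cover, and
$\nu(\lambda)\cdot\nu(\mu)=-2[\lambda,\mu]^2$. It identifies the quadric with
$\PP^1$. The line bundle $S=[\Phi]^*\mathcal O_{\PP^1}(1)$ satisfies
$S^2\cong\omega_C$. We call $h^0(C,S)$ mod $2$ the \emph{parity} of $\Phi$.
When $C$ is smooth, $S$ is the spin structure induced by $\re\Phi$ \cite{KS},
and this parity is its Arf invariant \cite{A, J}. We will use the following
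result.

\begin{thm}[{\cite[Theorem 1.10]{Har}}]\label{thm:parity}
Let $S$ be a line bundle on a flat family of compact nodal curves $C_t$, whose
square restricts to $\omega_{C_t}$ on each fiber. Then $h^0(C_t,S)$ mod $2$ is
a locally constant function of $t$.
\end{thm}

For $n=4$, we identify $\C^4$ with $\C^2\otimes\C^2$ by
\[
u\mapsto\begin{pmatrix}u_1+iu_2&-u_3+iu_4\\ u_3+iu_4&u_1-iu_2\end{pmatrix}.
\]
Then $u\cdot u$ is the determinant. The elements of $\mathcal N$ are the
nonzero tensors $\lambda_+\otimes\lambda_-$, and
\[
(\lambda_+\otimes\lambda_-)\cdot(\mu_+\otimes\mu_-)
=\tfrac12[\lambda_+,\mu_+][\lambda_-,\mu_-].
\]
The quadric is $\PP^1\times\PP^1$, and $[\Phi]$ has a \emph{bidegree}
$(d_+,d_-)$ with $d_++d_-=2g-2$.

Suppose $C$ is smooth. The form $\Phi$ spans $\ell_+\otimes\ell_-$, where
$\ell_\pm$ is a line subbundle of degree $-d_\pm$ of the trivial bundle
$\C^2$. The complexified normal bundle is the sum of
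$\ell_+\otimes(\C^2/\ell_-)$ and $(\C^2/\ell_+)\otimes\ell_-$. Hence,
labelling the two factors according to the orientation of $\R^4$, we have
\begin{equation}\label{eq:euler}
e=d_+-d_-.
\end{equation}
The immersion is holomorphic if and only if one component of $[\Phi]$ is
constant, that is, $d_+d_-=0$. See \cite{HO} for these facts.

\subsection{Necessary conditions}
The following restrictions are classical in nature (compare \cite{M}).

\begin{lem}\label{lem:necessary}
Let $\alpha$ be a minimal $\rho$-immersion, where $\rho\colon H\to\R^n$ has
rank $n$.
\begin{enumerate}[(i)]
\item If $n=3$, then $g\geq 3$. If moreover the spin structure is odd, then
$g\geq 5$.
\item If $n=4$ and $\alpha$ is not holomorphic, then $|e|\leq 2g-6$.
\end{enumerate}
\end{lem}
\proof
Since $2g\geq n$, we have $g\geq 2$. So a non-constant map to $\PP^1$ has
degree at least two. In (i), the map $[\Phi]$ is not constant because $\rho$
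has rank three. Its degree is $\deg S=g-1$, hence $g\geq 3$. We also have
$h^0(S)\geq 2$. If $S$ is odd, then $h^0(S)\geq 3$, and Clifford's inequality
$h^0(S)\leq (g+1)/2$ gives $g\geq 5$. In (ii), we have $d_\pm\geq 2$, and the
claim follows from \eqref{eq:euler}.\qed

\section{Existence of minimal surfaces I: Construction of nodal models}
\label{sec:I}

From now on we assume $g\geq 3$ unless otherwise stated.

\subsection{Description of the obstruction}
Take distinct points $p_1,q_1,\dots,p_g,q_g$ of $\C\subset\PP^1$, and let
$C_0$ be the nodal curve obtained by identifying $p_j$ with $q_j$ for each
$j$. Vectors $r_1,\dots,r_g\in\mathcal N$ define a section
\[
\Phi=\sum_{j=1}^g r_j\left(\frac1{z-p_j}-\frac1{z-q_j}\right)dz
\]
of $\omega_{C_0}^{\oplus n}$. It is convenient to write
\[
(z_1,\dots,z_{2g})=(p_1,q_1,\dots,p_g,q_g),\qquad
(k_1,\dots,k_{2g})=(r_1,-r_1,\dots,r_g,-r_g),
\]
and $\Pi(z)=\prod_i(z-z_i)$. Since $k_i\cdot k_i=0$, the quadratic
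differential $\Phi\cdot\Phi$ has at most simple poles. Namely,
\begin{equation}\label{eq:E}
\Phi\cdot\Phi=2\sum_i\frac{E_i}{z-z_i}\,dz^2,\qquad
E_i=\sum_{l\neq i}\frac{k_i\cdot k_l}{z_i-z_l}.
\end{equation}
Thus the obstruction to conformality consists of the residues $E_i$. A
quadratic differential on $\PP^1$ with at most three simple poles vanishes.
Therefore $\Phi\cdot\Phi=0$ is equivalent to $E_4=\dots=E_{2g}=0$.

For fixed $k_i$, the matrix $(-\partial E_i/\partial z_l)$ is symmetric, and
its quadratic form is
\[
\mathcal H(v)=\sum_{i<l}k_i\cdot k_l\,\frac{(v_i-v_l)^2}{(z_i-z_l)^2},
\qquad v\in\C^{2g}.
\]
The equation $\Phi\cdot\Phi=0$ is invariant under M\"obius transformations.
So at a solution, the kernel of $\mathcal H$ contains the three dimensional
space of infinitesimal M\"obius transformations. This space is complementary
to $\{v_1=v_2=v_3=0\}$.

\begin{defn}\label{def:model}
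The pair $(C_0,\Phi)$ is a \emph{nodal model} of genus $g$ in $\C^n$ if
$\Phi\cdot\Phi=0$ and $\Phi$ vanishes nowhere as a section of
$\omega_{C_0}^{\oplus n}$. It is \emph{regular} if $\rank\mathcal H=2g-3$, or
equivalently, if the matrix $(\partial E_i/\partial z_l)_{i,l\geq 4}$ is
invertible.
\end{defn}

When we deform a model, we keep $z_1,z_2,z_3$ fixed. A regular model in $\C^3$
is also a regular model in $\C^n$ for every $n\geq 3$. The implicit function
theorem and Theorem \ref{thm:parity} give the following.

\begin{lem}\label{lem:persist}
Given a regular model, every point of $\mathcal N^g$ close to
$(r_1,\dots,r_g)$ is the tuple of residues of a nearby regular model. It has
the same parity when $n=3$, and the same bidegree when $n=4$.\qed
\end{lem}

A model in $\C^3$ can be written as
\begin{equation}\label{eq:spinor}
\Phi=\frac{\nu(s)}{\Pi}\,dz,
\end{equation}
where $s\in H^0(\PP^1,\mathcal O(g-1))^2$ has no zero on $\PP^1$. We regard
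$s$ as a pair of polynomials of degree at most $g-1$. Since the residues at
$p_j$ and $q_j$ are opposite, there are numbers $c_j$ such that
\[
s(p_j)=c_js(q_j),\qquad c_j^2=-\Pi'(p_j)/\Pi'(q_j).
\]
The parity can be read off from them.

\begin{lem}\label{lem:sign}
For a model in $\C^3$ we have
\[
(-1)^{h^0(C_0,S)}=(-1)^g\prod_jc_j^{-1}\prod_{j<l}\frac{p_j-p_l}{q_j-q_l}.
\]
\end{lem}
\proof
Let $W$ be the space of polynomials of degree at most $g-1$. Define
$O\colon W\to W$ by $(Of)(q_j)=f(p_j)/c_j$. Since the components of $s$
generate $S$, we have $H^0(C_0,S)=\ker(O-1)$. The residue theorem for
$f^2dz/\Pi$ gives
\[
\sum_j\frac{f(q_j)^2}{\Pi'(q_j)}=-\sum_j\frac{f(p_j)^2}{\Pi'(p_j)}
=\sum_j\frac{(Of)(q_j)^2}{\Pi'(q_j)}.
\]
So $O$ preserves a nondegenerate quadratic form, and hence
$\det O=(-1)^{\rank(O-1)}$. On the other hand, $\det O$ is $\prod c_j^{-1}$
times the ratio of the Vandermonde determinants of the $p_j$ and of the
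$q_j$.\qed

\subsection{Construction of regular models. Step 1: Symmetric models of odd
genus}

\begin{prop}\label{prop:base}
Let $g=2d+1$ with $d\geq 1$. There is a regular model of genus $g$ in $\C^3$
with $h^0(C_0,S)=d+1$.
\end{prop}
\proof
Take nonzero numbers $y_1,\dots,y_g$ whose squares $w_j=y_j^2$ are distinct,
and put $P(w)=\prod_j(w-w_j)$. Let
\[
p_j=y_j,\qquad q_j=-y_j,\qquad s=(1,z^{2d}).
\]
Then $\Pi(z)=P(z^2)$. The form \eqref{eq:spinor} has the residue $\pm r_j$ at
$\pm y_j$, where
\[
r_j=\frac{\nu(1,w_j^d)}{2y_jP'(w_j)}.
\]
So it is a model. All the $c_j$ are equal to one. Thus $H^0(C_0,S)$ consists
of the even polynomials of degree at most $2d$, and has dimension $d+1$.

We now calculate $\mathcal H$. Put $B(w,w')=\sum_{m=0}^{d-1}w^mw'^{\,d-1-m}$
and $B_{jl}=B(w_j,w_l)$. Then
\[
r_j\cdot r_l=-\frac{(w_j-w_l)^2B_{jl}^2}{2y_jy_lP'(w_j)P'(w_l)}.
\]
Write the components of $v$ at $p_j$ and $q_j$ as $\beta_j+y_j\gamma_j$ and
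$\beta_j-y_j\gamma_j$. The pair $p_j,q_j$ does not contribute to $\mathcal H$,
because $r_j\cdot r_j=0$. For $j<l$, the four terms which pair $p_j,q_j$ with
$p_l,q_l$ add up to
\[
2\,r_j\cdot r_l\,\frac{4y_jy_l}{(w_j-w_l)^2}
\Bigl((\beta_j-\beta_l)^2+(\gamma_j-\gamma_l)(w_j\gamma_j-w_l\gamma_l)\Bigr).
\]
Summing over all ordered pairs, including the vanishing terms with $j=l$, we
obtain
\[
\mathcal H=-2\sum_{j,l}\frac{B_{jl}^2}{P'(w_j)P'(w_l)}
\Bigl((\beta_j-\beta_l)^2+(\gamma_j-\gamma_l)(w_j\gamma_j-w_l\gamma_l)\Bigr).
\]
The polynomial $B(w_j,\cdot)^2$ has degree $2d-2\leq g-2$, so
$\sum_lB_{jl}^2/P'(w_l)=0$. After expanding, only the cross terms remain:
\[
\mathcal H=2\sum_{j,l}\frac{B_{jl}^2}{P'(w_j)P'(w_l)}
\Bigl(2\beta_j\beta_l+(w_j+w_l)\gamma_j\gamma_l\Bigr).
\]
The moments
\[
X_m=\sum_j\frac{w_j^m\beta_j}{P'(w_j)},\qquad
Y_m=\sum_j\frac{w_j^m\gamma_j}{P'(w_j)},\qquad 0\leq m\leq g-1,
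\]
are linear coordinates on $\C^{2g}$. The polynomials $B^2$ and $(w+w')B^2$ are
homogeneous of degrees $2d-2$ and $2d-1$, and all their coefficients are
positive. It follows that
\[
\mathcal H=\sum_{m=0}^{2d-2}A_mX_mX_{2d-2-m}
+\sum_{m=0}^{2d-1}A'_mY_mY_{2d-1-m}
\]
with $A_m,A'_m>0$. Its rank is $(2d-1)+2d=2g-3$.\qed

\subsection{Construction of regular models. Step 2: Adding a node in dimension
three}
In dimension three, all the zeros of $v\cdot\Phi$ are multiple when
$v\in\mathcal N$. For this reason the equations \eqref{eq:E} at a new node
with a small residue are degenerate. We avoid this by using the form
\eqref{eq:spinor} and letting the two new poles approach each other.

Let $\mathcal S_g$ be the space of tuples $(z_1,\dots,z_{2g},s)$, where the
$z_i\in\C$ are distinct, $z_1,z_2,z_3$ are fixed, and
$s\in H^0(\PP^1,\mathcal O(g-1))^2$ has no zero. Here we do not require the
residues of \eqref{eq:spinor} to be opposite in pairs. Taking the residues
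defines a map
\[
R\colon\mathcal S_g\to
\mathcal K_g=\Bigl\{(k_i)\in\mathcal N^{2g}\Bigm|\sum_ik_i=0\Bigr\}.
\]
At a point of the image the $k_i$ are not all proportional, since $[s]$ is not
constant. So the tangent planes $k_i^\perp$ of $\mathcal N$ span $\C^3$, and
the sum $\mathcal N^{2g}\to\C^3$ is a submersion there. Thus $R$ is a map
between manifolds of the same dimension $4g-3$.

\begin{lem}\label{lem:etale}
A model in $\C^3$ is regular if and only if $dR$ is injective at the
corresponding point of $\mathcal S_g$.
\end{lem}
\proof
Let $(\dot z,\dot s)\in\ker dR$. Since all the $E_i$ vanish identically on
$\mathcal S_g$, we have $\dot z\in\ker\mathcal H$. If the model is regular,
then $\dot z=0$. As $\Phi$ is determined by its poles and residues, $\nu(s)$
does not vary to first order, and so $\dot s=0$.

Conversely, let $\dot z\in\ker\mathcal H$ with
$\dot z_1=\dot z_2=\dot z_3=0$. Move the poles in this direction, keeping the
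residues fixed. By \eqref{eq:E}, the polynomial vector $V=\Pi\Phi/dz$
satisfies $V\cdot\dot V=0$. At each point of $\PP^1$, the map $d\nu_s$ is an
isomorphism onto $V^\perp$. Hence $\dot V=d\nu_s(\dot s)$ for a section
$\dot s$ of $\mathcal O(g-1)^2$. Then $(\dot z,\dot s)\in\ker dR$, so the
injectivity of $dR$ implies $\dot z=0$.\qed

\begin{prop}\label{prop:three}
If there is a regular model of genus $g$ in $\C^3$, then there is one of genus
$g+1$ with the same parity.
\end{prop}
\proof
Let $m^0\in\mathcal S_g$ be the given model. Choose $y^0\in\C$ which is not a
pole and at which $[s,s']\neq 0$. For $m=(z_i,s)$ near $m^0$, fix a branch of
$\sqrt\Pi$ near $y^0$ and put $\sigma=s/\sqrt\Pi$. Then $\sigma$ and $\sigma'$
are linearly independent near $y^0$.

For $y$ near $y^0$, $\eta\in\C^2$ and small $\delta\neq 0$, we add the poles
$p_{g+1}=y+\delta$, $q_{g+1}=y-\delta$ and replace $s$ by
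\[
\hat s(z)=(z-y)s(z)+\delta^2\eta.
\]
By division with remainder, $(m,\eta,y,\delta)$ are local coordinates on
$\mathcal S_{g+1}$ wherever $\delta\neq 0$ and $\hat s$ has no zero.

The residues $\hat k_1,\dots,\hat k_{2g}$ at the old poles extend
holomorphically to $\delta=0$, where they are equal to $R(m)$. The residues at
$y\pm\delta$ are
\[
\pm\frac\delta2\,\nu(\mu_\pm),\qquad
\mu_\pm=\frac{s(y\pm\delta)\pm\delta\eta}{\sqrt{\Pi(y\pm\delta)}}.
\]
Write $\mu_\pm=\mu\pm\delta\kappa$. The functions $\mu$ and $\kappa$ also
extend holomorphically to $\delta=0$, where
\[
\mu=\sigma(y),\qquad \kappa=\sigma'(y)+\frac{\eta}{\sqrt{\Pi(y)}}.
\]

Choose a $\C^{4g-3}$-valued function $\xi$ near $R(m^0)\in\mathcal N^{2g}$
such that $(\xi,\sum k_i)$ is a coordinate system, and put
$\xi^0=\xi(R(m^0))$. By Lemma \ref{lem:etale}, $\xi\circ R$ is a coordinate
system at $m^0$. Write $\hat\xi=\xi(\hat k_1,\dots,\hat k_{2g})$. By the
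formulas at $\delta=0$, the functions $(\hat\xi,\kappa,y,\delta)$ form a
coordinate system near the point
\[
m=m^0,\qquad \eta=-\sqrt{\Pi(y^0)}\,\sigma'(y^0),\qquad y=y^0,\qquad\delta=0.
\]
Consider the point with $\hat\xi=\xi^0$, $\kappa=0$, $y=y^0$ and small
$\delta\neq 0$. The two new residues are opposite. Hence the old ones have sum
zero, and since $\hat\xi=\xi^0$, they are equal to $R(m^0)$. So all the
residues are opposite in pairs.

Next, $\hat s$ has no zero. Otherwise there would be zeros $z_\delta$ along a
sequence $\delta\to 0$. They converge to $y^0$, the only zero of $(z-y^0)s$,
and satisfy $[s(z_\delta),\eta]=0$. In the limit we get
$[\sigma(y^0),\sigma'(y^0)]=0$, a contradiction. Thus we have a model of genus
$g+1$.

To see that it is regular, take a tangent vector killed by the differential of
the residue map. It kills $\hat\xi$. Since $\nu$ is unramified, it also kills
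$\delta^{1/2}(\mu\pm\delta\kappa)$, and hence $\delta^{3/2}\kappa$ and
$\delta^{1/2}\mu$. As $\kappa=0$, we get $\dot\kappa=0$. In the coordinates
$(\hat\xi,\kappa,y,\delta)$, the remaining condition reads
\[
\frac{\dot\delta}{2\delta}\,(\mu+2\delta\,\partial_\delta\mu)
+\dot y\,\partial_y\mu=0.
\]
On $\delta=0$ the point $m$ depends only on $\hat\xi$. So the two vectors in
this equation tend to $\sigma(y^0)$ and $\sigma'(y^0)$ as $\delta\to 0$.
Therefore $\dot\delta=\dot y=0$ for small $\delta$, and the model is regular
by Lemma \ref{lem:etale}.

Finally, as $\delta\to 0$, the constants of Lemma \ref{lem:sign} for the new
model satisfy
\[
\hat c_j\to c_j\,\frac{p_j-y^0}{q_j-y^0}\quad(j\leq g),\qquad
\hat c_{g+1}\to-1.
\]
The ratio of Vandermonde determinants acquires the factor
$\prod_j(p_j-y^0)/(q_j-y^0)$ in the limit. Since $g$ has increased by one, the
sign in Lemma \ref{lem:sign} is unchanged.\qed

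\subsection{Construction of regular models. Step 3: Adding a node in dimension
four}

\begin{prop}\label{prop:four}
Suppose there is a regular model of genus $g$ in $\C^4$ of bidegree
$(d_+,d_-)$ with $d_\pm\geq 2$. Then there are regular models of genus $g+1$
of each of the bidegrees
\[
(d_++2,\,d_-),\qquad (d_++1,\,d_-+1),\qquad (d_+,\,d_-+2).
\]
\end{prop}
\proof
Write $\Phi=\phi\,dz$ and $\Pi\phi=s_+\otimes s_-$, where $s_\pm$ is a section
of $\mathcal O(d_\pm)^2$ without zeros. For general
$v=\lambda_+\otimes\lambda_-$, the polynomial
\[
2\,\Pi\,v\cdot\phi=[\lambda_+,s_+]\,[\lambda_-,s_-]
\]
has $2g-2$ distinct zeros in $\C$, none of which is a pole. Choose two of
them, $p^0$ and $q^0$. We are free to take both from the first factor, both
from the second, or one from each.

Add poles $p,q$ near $p^0,q^0$ with the residues $\varepsilon v$ and
$-\varepsilon v$. The old functions $E_i$ change by $O(\varepsilon)$. Since
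$v\cdot v=0$, the new ones are $\varepsilon\,v\cdot\phi(p)$ and
$-\varepsilon\,v\cdot\phi(q)$, where $\phi$ is formed with the old poles only.
Divide these two by $\varepsilon$. At $\varepsilon=0$, the Jacobian matrix of
the resulting system with respect to $z_4,\dots,z_{2g},p,q$ is block
triangular. It is invertible, because the model is regular and $p^0,q^0$ are
simple zeros. So for small $\varepsilon\neq 0$ we obtain a solution
$\Phi_\varepsilon$, with new poles $p_\varepsilon,q_\varepsilon$, which
satisfies the rank condition of Definition \ref{def:model}.

Near $p^0$ we have
\begin{equation}\label{eq:bubble}
\Phi_\varepsilon=\Bigl(\frac{\varepsilon v}{z-p_\varepsilon}
+\psi_\varepsilon(z)\Bigr)dz,
\end{equation}
where $\psi_\varepsilon\to\phi$ uniformly. The vector $\phi(p^0)$ is not
proportional to $v$, since only one of the two factors vanishes at $p^0$.
Hence $\Phi_\varepsilon$ has no zero near $p^0$. The same holds near $q^0$,
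and elsewhere $\Phi_\varepsilon$ is close to $\Phi$. Thus $\Phi_\varepsilon$
is a regular model.

It remains to find its bidegree. Factor its numerator as
$s_{+,\varepsilon}\otimes s_{-,\varepsilon}$. Along a sequence
$\varepsilon\to 0$, and after rescaling the factors, their degrees are
constant and they converge to sections $s_{\pm,0}$ with
\[
s_{+,0}\otimes s_{-,0}=(z-p^0)(z-q^0)\,s_+\otimes s_-.
\]
So each of the two linear factors divides exactly one of $s_{\pm,0}$, and
raises the corresponding degree by one.

Suppose that $[\lambda_+,s_+(p^0)]=0$. Then $\phi(p^0)=\lambda_+\otimes\mu$
with $[\lambda_-,\mu]\neq 0$. By \eqref{eq:bubble}, for fixed $\zeta\in\C$,
the value of $[\Phi_\varepsilon]$ at $p_\varepsilon+\varepsilon\zeta$ tends to
$[\lambda_+\otimes(\lambda_-+\zeta\mu)]$. The second component depends on
$\zeta$. If $s_{-,0}(p^0)$ were nonzero, this component would be
$[s_{-,0}(p^0)]$ for all $\zeta$. Therefore $s_{-,0}(p^0)=0$, and a zero of
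the first factor raises $d_-$. By symmetry, a zero of the second factor raises
$d_+$. The three choices of $p^0,q^0$ give the three bidegrees.\qed

\subsection{Construction of regular models. Step 4: Centering}
The following condition will make the periods of a smoothing isotropic.

\begin{defn}
A model is \emph{centered} if
\[
\sum_{j=1}^g|r_j|^{-2}\,\re r_j\wedge\im r_j=0.
\]
\end{defn}

\begin{prop}\label{prop:models}
Regular centered models of genus $g$ exist in the following cases.
\begin{enumerate}[(i)]
\item In $\C^3$, with even parity for every $g\geq 3$, and with odd parity for
every $g\geq 5$.
\item In $\C^4$, with any bidegree satisfying $d_\pm\geq 2$ and
$d_++d_-=2g-2$.
\item In $\C^n$, for every $n\geq 5$ and $g\geq 3$.
\end{enumerate}
\end{prop}
\proof
The case (iii) follows from (i). Proposition \ref{prop:base} gives an even
regular model of genus three and an odd one of genus five. The former has
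bidegree $(2,2)$ when it is viewed in $\C^4$, because a smooth hyperplane
section of $\PP^1\times\PP^1$ has bidegree $(1,1)$. So Propositions
\ref{prop:three} and \ref{prop:four} give regular models with all the
invariants in (i) and (ii).

We center them by the usual Kempf--Ness argument \cite{KN}. Write
$r_j=\nu(\lambda_j)$ or $r_j=\lambda_{+,j}\otimes\lambda_{-,j}$. By Lemma
\ref{lem:persist}, we may assume that the $g$ points $[\lambda_j]$ of $\PP^1$
are distinct, and likewise for the $[\lambda_{+,j}]$ and for the
$[\lambda_{-,j}]$. Then there is a constant $c>0$ with the following property.
If $M\in SL(2,\C)$ has singular values $t\geq 1\geq t^{-1}$, then all but at
most one of the numbers $|M\lambda_j|$ are at least $ct$, and the remaining
one is at least $ct^{-1}$. Since $g\geq 3$, the function
$\sum_j\log|M\lambda_j|$ tends to $+\infty$ with $t$.

The groups $SO(3,\C)$ and $SO(4,\C)$ are covered by $SL(2,\C)$ and
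$SL(2,\C)^2$. Moreover, $|r_j|$ is a constant multiple of $|\lambda_j|^2$ or
of $|\lambda_{+,j}||\lambda_{-,j}|$. Hence $\sum_j\log|Mr_j|^2$ attains its
minimum on $SO(n,\C)$. This connected group preserves regular models and their
invariants. So we may assume that the minimum is attained at the identity.
Differentiating along $\exp(i\tau X)$, where $X$ is real and skew symmetric,
we get
\[
\sum_j|r_j|^{-2}\,(X\re r_j)\cdot\im r_j=0.
\]
As $X$ is arbitrary, the model is centered.\qed

\section{Existence of minimal surfaces II: Smoothings with prescribed periods}
\label{sec:II}

\subsection{Existence of smoothings}

\begin{prop}\label{prop:smoothing}
Suppose we are given a regular centered model of genus $g$ in $\C^n$. Then
there are an open set $U\subset\Hom(H,\R^n)$, a homotopy class $\mathfrak m$
of fiberwise injective maps $T\Sigma\to\R^n$, and a constant $A_0>0$ with the
following properties.
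\begin{enumerate}[(i)]
\item The set $U$ contains an isotropic homomorphism.
\item For every $\rho\in U$, there is a minimal $\rho$-immersion in the class
$\mathfrak m$ whose area is at least $A_0$.
\item These immersions have the parity of the model when $n=3$, and its
bidegree when $n=4$.
\end{enumerate}
\end{prop}
\proof
\emph{The family of curves.}
Let $x=(z_4,\dots,z_{2g})$ vary near its value $x^0$ for the model. For small
$t\in\C^g$, let $C_{x,t}$ be the curve obtained by opening the $j$-th node
according to $(z-p_j)(z'-q_j)=t_j$. These curves form a flat family of nodal
curves.

Let $a_j$ be a small circle about $p_j$. The relative dualizing sheaf has a
basis of holomorphic sections $\omega_1,\dots,\omega_g$ with
$\int_{a_j}\omega_l=2\pi i\,\delta_{jl}$. On $t=0$ these are the forms
$dz/(z-p_l)-dz/(z-q_l)$. When all the $t_j$ are nonzero, a choice of their
logarithms determines cycles $b_j$ through the necks which complete the $a_j$
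to a symplectic basis. We have the standard expansion
\begin{equation}\label{eq:periods}
\int_{b_j}\omega_l=\delta_{jl}\log t_j+h_{jl}(x,t),
\end{equation}
where $h_{jl}$ is holomorphic in a full neighborhood of $(x^0,0)$, see
\cite[Chapter III]{F}.

\emph{The obstruction.}
For $u=(u_1,\dots,u_g)\in(\C^n)^g$ near $r=(r_1,\dots,r_g)$, put
$\Phi=\sum_ju_j\omega_j$. The spaces $H^0(C_{x,t},\omega^2)$ form a
holomorphic vector bundle of rank $3g-3$. On $t=0$, write its elements as
$Q(z)\,dz^2$. Consider the coefficients of $(z-p_j)^{-2}$ in $Q$ for
$1\leq j\leq g$, and the residues of $Q(z)\,dz$ at $z_4,\dots,z_{2g}$. If
these $3g-3$ functionals vanish, the quadratic differential has at most three
simple poles and is zero. So they form a frame of the dual bundle on $t=0$.
Extend it to a holomorphic frame near $(x^0,0)$.

Applying this frame to $\Phi\cdot\Phi$, we obtain holomorphic functions
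$D_j(x,t,u)$ for $1\leq j\leq g$ and $G_i(x,t,u)$ for $4\leq i\leq 2g$. Their
common zero set is $Z=\{\Phi\cdot\Phi=0\}$, and
\[
D_j(x,0,u)=u_j\cdot u_j,\qquad G_i(x,0,r)=2E_i(x).
\]

\emph{Solving the equations.}
For $\varepsilon>0$ we set $\log t_j=-\zeta_j/\varepsilon$, where
$\zeta_j\in\C$ is near $\zeta_j^0=|r_j|^{-2}$. By \eqref{eq:periods},
\[
\re\int_{a_j}\Phi=-2\pi\im u_j,\qquad
\re\int_{b_j}\Phi=-\frac1\varepsilon
\re\Bigl(\zeta_ju_j-\varepsilon\sum_lh_{jl}u_l\Bigr).
\]
On a small closed ball $\mathcal W$ centered at $(x^0,r,\zeta^0)$, define
\[
F_\varepsilon(x,u,\zeta)=\Bigl(\im u_j,\ \
\re\Bigl(\zeta_ju_j-\varepsilon\sum_lh_{jl}u_l\Bigr),\ \ D_j,\ \ G_i\Bigr).
\]
The source and the target both have real dimension $2ng+6g-6$. As
$\varepsilon\to 0$, the $t_j$ and their derivatives tend to zero uniformly.
So $F_\varepsilon$ converges in $C^1$ to
\[
F_0(x,u,\zeta)=\bigl(\im u_j,\ \ \re(\zeta_ju_j),\ \ u_j\cdot u_j,\ \
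G_i(x,0,u)\bigr).
\]

We claim that $dF_0$ is invertible at the center. Let
$(\dot x,\dot u,\dot\zeta)$ be in its kernel. The first two components show
that $\dot u_j$ is real and that
$\zeta_j^0\dot u_j=-\re(\dot\zeta_jr_j)$. So $\dot u_j$ lies in the plane
spanned by the linearly independent vectors $\re r_j$ and $\im r_j$. The third
component gives $r_j\cdot\dot u_j=0$, so $\dot u_j$ is also orthogonal to this
plane. Hence $\dot u_j=0$ and $\dot\zeta_j=0$. The last component now gives
$\dot x=0$, since the model is regular.

By the inverse function theorem, for small $\varepsilon$ the set
$F_\varepsilon(\mathcal W)$ contains a neighborhood of
\[
F_0(x^0,r,\zeta^0)=\bigl(\im r_j,\ |r_j|^{-2}\re r_j,\ 0,\ 0\bigr).
\]
Fix such an $\varepsilon$. The curves over $\mathcal W$ are smooth. Since
$\mathcal W$ is a ball, we can identify them with $\Sigma$, continuously in
the parameters. We have shown that the real periods of the solutions of
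$\Phi\cdot\Phi=0$ in $\mathcal W$ cover an open neighborhood $U$ of the
homomorphism
\[
\rho_0(a_j)=-2\pi\im r_j,\qquad
\rho_0(b_j)=-\varepsilon^{-1}|r_j|^{-2}\re r_j.
\]
This homomorphism is isotropic because the model is centered.

\emph{The invariants.}
We could have chosen $\mathcal W$ and $\varepsilon$ so that $(x,t,u)$ stays in
any given neighborhood of $(x^0,0,r)$. The family of curves is proper, and the
model vanishes nowhere. So in a small such neighborhood $\Phi$ vanishes
nowhere and satisfies $|\Phi\cdot\Phi|<|\Phi|^2$ pointwise. This inequality
means that $\re\Phi$ is injective on the tangent planes. It holds at all
points of the connected set $\mathcal W$, whether they are solutions or not.
Hence the homotopy class $\mathfrak m$ of $\re\Phi$ is constant on
$\mathcal W$. The area has a positive lower bound because $\mathcal W$ is
compact.

Finally, over $Z$ the maps $[\Phi]$ to the quadric form a holomorphic family.
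Their bidegree is constant near $(x^0,0,r)$, and so is their parity by Theorem
\ref{thm:parity}. This proves (iii).\qed

\subsection{The action of the symplectic group}

\begin{lem}\label{lem:frames}
Let $\rho\colon H\to\R^n$ have rank $n$, and let $k=\min(n,g)$. Let
$y_1,\dots,y_k\in H_\R$ satisfy $\langle y_i,y_l\rangle=0$ for all $i,l$. Then
they can be approximated by vectors of $H\otimes\mathbb Q$ with the same
property whose images under $\rho$ are linearly independent.
\end{lem}
\proof
The $y_i$ lie in a Lagrangian subspace. Moving them inside it, we may assume
that they are linearly independent. The set $I$ of linearly independent
isotropic $k$-tuples is one orbit of $Sp(H_\R)$, so it is a connected real
analytic manifold. Its rational points are dense, because the rational points
of $Sp(H_\R)$ are dense. The tuples whose images are linearly dependent form a
closed analytic subset of $I$. So it suffices to find one Lagrangian subspace
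$L$ with $\dim\rho(L)\geq k$.

The symplectic orthogonal $K$ of $\ker\rho\subset H_\R$ has dimension $n$, and
\[
\dim\rho(L)=n-\dim(K\cap L).
\]
Take a subspace $V$ of dimension $g$ with $\dim(V\cap K)=k$. For a suitable
real symplectic basis and some $m$, it is spanned by
$a_1,b_1,\dots,a_m,b_m$ and $a_{m+1},\dots,a_{g-m}$. The vectors
\[
a_i+b_{g+1-i},\quad b_i+a_{g+1-i}\quad(1\leq i\leq m),\qquad
b_{m+1},\dots,b_{g-m}
\]
span a Lagrangian subspace $L$ with $L\cap V=0$. Hence
$\dim(K\cap L)\leq n-k$, as required.\qed

\begin{prop}\label{prop:orbit}
Let $U\subset\Hom(H,\R^n)$ be an open set containing an isotropic
homomorphism, and let $\rho$ have rank $n$. Then there are $M\in SO(n)$, a
constant $c>0$, and $T\in Sp(H)$ acting trivially on $H/2H$, such that
\[
\frac cN\,M\circ\rho\circ T^N\in U
\]
for all sufficiently large integers $N$.
\end{prop}
\proof
Let $\rho_0\in U$ be isotropic. Its rank is at most $k=\min(n,g)$. So we can
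write
\[
\rho_0=\sum_{i=1}^k\langle\,\cdot\,,y_i\rangle\,e_i,
\]
where $e_1,\dots,e_k$ are orthonormal and $\langle y_i,y_l\rangle=0$. By Lemma
\ref{lem:frames} and the openness of $U$, we may assume that the $y_i$ are
rational and that the $\rho(y_i)$ are linearly independent.

Let $\Gamma$ be the Gram matrix of the $\rho(y_i)$. Diagonalizing it, choose a
real symmetric square root $(\theta_{il})$ of $\Gamma^{-1}$. We can give it a
determinant of either sign. The vectors $f_i=\sum_l\theta_{il}\rho(y_l)$ are
orthonormal. Choosing the sign appropriately when $k=n$, we find $M\in SO(n)$
with $Mf_i=e_i$.

For a symmetric matrix $\theta'$, define an endomorphism of $H_\R$ by
\[
X_{\theta'}(h)=\sum_{i,l}\theta'_{il}\langle h,y_i\rangle\,y_l.
\]
Then $M\rho X_\theta=\rho_0$. Take a rational $\theta'$ so close to $\theta$
that $X=X_{\theta'}$ satisfies $M\rho X\in U$. The symmetry of $\theta'$ and
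the isotropy of the $y_i$ give
\[
\langle Xh,h'\rangle+\langle h,Xh'\rangle=0,\qquad
\langle Xh,Xh'\rangle=0,\qquad X^2=0.
\]
Choose a positive integer $m$ with $mX(H)\subset 2H$. Then $T=1+mX$ belongs to
$Sp(H)$ and acts trivially on $H/2H$. Since $T^N=1+NmX$, we have
\[
\frac1{mN}\,M\rho\,T^N=M\rho X+\frac1{mN}\,M\rho.
\]
This lies in $U$ for large $N$.\qed

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\Sigma$ be a closed connected oriented surface of any genus $g$, and let
$\rho\colon H_1(\Sigma,\Z)\to\R^n$ be any homomorphism of rank $n\geq 3$.
\begin{enumerate}[(i)]
\item Let $n=3$ and let $\mathfrak s$ be a spin structure on $\Sigma$. There
is a minimal $\rho$-immersion inducing $\mathfrak s$ if and only if either
$g\geq 5$, or $g\in\{3,4\}$ and $\mathfrak s$ is even.
\item Let $n=4$ and let $e$ be an even integer. There is a non-holomorphic
minimal $\rho$-immersion with normal Euler number $e$ if and only if
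$|e|\leq 2g-6$.
\item Let $n\geq 5$. Then there is a minimal $\rho$-immersion.
\end{enumerate}
In each case where such immersions exist, their areas are unbounded.
\end{thm}
\proof
The conditions are necessary by Lemma \ref{lem:necessary}. Conversely, assume
that they hold. Then $g\geq 3$, where in (iii) this follows from $2g\geq n$.

By Proposition \ref{prop:models}, there is a regular centered model of genus
$g$ in $\C^n$. In (i) we choose it with the parity of $\mathfrak s$, and in
(ii) with $d_\pm=g-1\pm e/2\geq 2$. Let $U$, $\mathfrak m$ and $A_0$ be given
by Proposition \ref{prop:smoothing}. In (i), after applying an orientation
preserving diffeomorphism of $\Sigma$, we may assume that the spin structure
of $\mathfrak m$ is $\mathfrak s$. The set $U$ still contains an isotropic
homomorphism.

Take $M$, $c$ and $T$ as in Proposition \ref{prop:orbit}. For large $N$, there
is a minimal immersion $\alpha_N$ in the class $\mathfrak m$ with the periods
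$(c/N)M\rho T^N$. Let $\varphi_N$ be an orientation preserving diffeomorphism
of $\Sigma$ inducing $T^{-N}$ on $H$. Then
\[
\frac Nc\,M^{-1}\varphi_N^*\alpha_N
\]
is a minimal $\rho$-immersion, and its area is at least $A_0N^2/c^2$. In (i)
it induces $\mathfrak s$, because $\varphi_N$ acts trivially on $H/2H$. In
(ii) it has bidegree $(d_+,d_-)$. So it is not holomorphic, and its normal
Euler number is $e$ by \eqref{eq:euler}.\qed

\medskip
\noindent\emph{Proof of Theorems \ref{thm:homotopy} and \ref{thm:regular}.}
Theorem \ref{thm:regular} follows from Theorem \ref{thm:main} and the
classification of immersions in Subsection \ref{subsec:top}.

For Theorem \ref{thm:homotopy}, let $\rho$ be the homotopy class and put
$V=\rho(H_\R)$. A harmonic 1-form without periods is zero, so a minimal
$\rho$-immersion takes its values in $V$. If $\dim V\leq 2$, such a form would
trivialize $T\Sigma$, which is impossible. If $\dim V\geq 3$, apply Theorem
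\ref{thm:main} to $\rho\colon H\to V$. Here we take an even spin structure
when $\dim V=3$, and $e=0$ when $\dim V=4$.\qed

\medskip
We also obtain the possible genera in each homology class. An immersion into a
torus is \emph{full} if its image is not contained in a translate of a proper
subtorus.

\begin{cor}\label{cor:homology}
Let $\mathbb T=\R^n/\Lambda$ be a flat torus with $n\geq 3$, and let
$\beta\in H_2(\mathbb T,\Z)=\bigwedge^2\Lambda$ have rank $2k$. For $g\geq 3$,
the class $\beta$ is represented by a full minimal immersion of genus $g$ if
and only if $g\geq n-k$.
\end{cor}
\proof
As above, a minimal immersion is full if and only if its period homomorphism
$\rho$ has rank $n$. Its homology class is $\sum_j\rho(a_j)\wedge\rho(b_j)$.
In this case the components of $\rho$ span an $n$ dimensional subspace of
$H^1(\Sigma,\R)$, on which the cup product has rank $2k$. It contains an
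isotropic subspace of dimension $n-k$, and so $n-k\leq g$.

Conversely, write $\beta=\sum_{j=1}^km_jv_{2j-1}\wedge v_{2j}$, where the
$v_i$ form a basis of $\Lambda$ and $m_j\neq 0$. Put
$\rho(a_j)=m_jv_{2j-1}$ and $\rho(b_j)=v_{2j}$ for $j\leq k$, and
$\rho(a_j)=v_{k+j}$ for $k<j\leq n-k$. Send the other basis elements to zero.
Then Theorem \ref{thm:homotopy} applies to $\rho$.\qed

\subsection{Examples}

\begin{example}
Let $\mathbb T$ be any flat 3-torus. By Corollary \ref{cor:homology}, every
class in $H_2(\mathbb T,\Z)$ is represented by non-flat minimal surfaces of
genus three.

Now fix a homotopy class of rank three. It contains $2^{2g}$ regular homotopy
classes, of which $2^{g-1}(2^g+1)$ are even. Thus exactly $36$ of the $64$
classes contain minimal immersions when $g=3$, exactly $136$ of the $256$
classes do when $g=4$, and all of them do when $g\geq 5$.
\end{example}

\begin{example}\label{ex:two}
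Let $\mathbb T=\R^{2g}/\Z^{2g}$ be the cubical torus, and let
$\rho(a_j)=e_{2j-1}$, $\rho(b_j)=e_{2j}$. For $g\geq 3$ this homotopy class
contains infinitely many minimal immersions.

For $g=2$ it contains none. Indeed, by Lemma \ref{lem:necessary} a minimal
immersion would be holomorphic for an orthogonal complex structure $J$. Since
$\rho$ is an isomorphism, $(\mathbb T,J)$ would be the Jacobian of the curve,
with the principal polarization $dx_1\wedge dx_2+dx_3\wedge dx_4$. The only
orthogonal complex structure compatible with this form is the standard one.
So the polarized Jacobian would be a product of elliptic curves, which
contradicts the irreducibility of its theta divisor. Thus the assumption
$g\geq 3$ in Theorem \ref{thm:homotopy} cannot be dropped, even for maps of
rank four.
\end{example}

\end{document}
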